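\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{imptheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}\newcommand{\cV}{\mathcal V}\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}\newcommand{\fL}{\mathfrak L}\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}\newcommand{\sW}{\mathsf W}\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\spe}{sp}
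\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\title{Galois Actions on $p$-Class Field Towers in Small Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/E$ be a Galois extension of number fields with group $\Phi$, where $E$ has a complex place, and let $p$ be a prime dividing neither $|\Phi|$ nor the class number of $L$. If $p=2$, assume $\sqrt{-1}\in E$. We realize every finite $p$-group $G$ with a $\Phi$-action as the $p$-class tower group of $LF$, where $[F:E]=O(r+c)$, $r$ is the number of relations of $G$, and $c$ is its $p$-class. Every realization has degree at least a constant times $r$. In terms of the order, the bound is $O(\log^2|G|)$, which is optimal. As an application, for every $p\ge5$, every local ring mapping onto $\Z_p$ with kernel of order $p^n$ is an unramified deformation ring over a field of degree $O_p(1+n^2)$.
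\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $\Phi$ with $p\nmid|\Phi|$. Write $L_p(K)$ for the top of the $p$-class field tower of a number field $K$. For a finite $p$-group $G$, put $d(G)=\dim H^1(G,\F_p)$ and $r(G)=\dim H^2(G,\F_p)$, and let $c(G)$ be the least length of a central series with elementary abelian factors.

Ozaki \cite{Oz} proved that every $G$ has the form $\Gal(L_p(K)/K)$. Suppose $|G|=p^n$. Hajir, Maire and Ramakrishna \cite{HMR} start from any field of class number prime to $p$ and find $K$ of relative degree at most $p^{n+2}$, or $p^{2n+1}$ in the presence of $\mu_p$. For odd $p$, Kim \cite{Kim} obtained degree $O_p(p^{l}n^2)$, where $l$ is the Frattini length of $G$. In another direction, Iorga \cite[Theorem 1]{Io} realized $G$ together with an action of $\Phi$. That theorem starts from a $\Phi$-extension $L/E$ with class number prime to $p$. It assumes $\mu_p\subset E$ and a condition \textbf{P}, namely that the ramification index of each prime $\mathfrak p$ divides $N\mathfrak p-1$, and it states no bound on the degree. We prove the following.

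\begin{imptheorem}\label{thm1}
Let $p$ be any prime, and let $L/E$ be a Galois extension of number fields with group $\Phi$ such that
\begin{itemize}
\item $p$ divides neither $|\Phi|$ nor the class number of $L$,
\item $E$ has a complex place, and $\sqrt{-1}\in E$ if $p=2$.
\end{itemize}
There is a constant $\kappa=\kappa(p,L/E)$ with the following property. For every nontrivial finite $p$-group $G$ with a $\Phi$-action there is an extension $F/E$, linearly disjoint from $L$, such that $K=LF$ and $H=L_p(K)$ satisfy
\begin{enumerate}
\item $\Gal(H/F)\cong\Gamma:=G\rtimes\Phi$, compatibly with the projections to $\Phi$,
\item $[F:E]\le\kappa\,\bigl(r(G)+c(G)\bigr)$.
\end{enumerate}
\end{imptheorem}

If $L/E$ satisfies \textbf{P}, then so does $H/F$, since \textbf{P} survives base change and $H/K$ is unramified.

Whenever $G=\Gal(L_p(K)/K)$ is finite and nontrivial, the inequalities of Shafarevich and Golod--Shafarevich give $r(G)-d(G)\le[K:\Q]$ and $d(G)^2<4r(G)$ \cite{Koch}. Hence $[K:\Q]\ge r(G)/16$. So Theorem \ref{thm1} determines the least degree, up to a constant factor, for every member of any family of groups with $c(G)=O(r(G))$. Since $r(G)\le n(n+1)/2$ and $c(G)\le n$, the degree is always $O(n^2)$, and $(\Z/p)^n$ shows that this is best possible.

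Taking $L=E=\Q(\sqrt{-1})$ gives these bounds in Ozaki's theorem for all primes, including $2$. For example, $(\Z/p^c)^d$ is the tower group of a field of degree $O_p(d^2+c)$, whereas the bounds of \cite{HMR,Kim} are exponential in $c$.

We do not know whether the term $c(G)$ can be removed. As in \cite{Io}, the existence of $L/E$ is a hypothesis. For $p=2$ we need $\sqrt{-1}\in E$, where \cite{Io} asks only that $E$ be totally imaginary.

The motivation in \cite{Io} comes from deformation theory. A deformation $\rho$ of an absolutely irreducible $\bar\rho\colon G_F\to\GL_2(\F_p)$ is called \emph{unramified} if the field it cuts out is unramified over the field cut out by $\bar\rho$. Theorem 2 of \cite{Io} is the following statement for $p=5,7$, without the degree bound.

\begin{imptheorem}\label{thm2}
Let $p\ge5$, and let $R$ be a local ring mapping onto $\Z_p$ with kernel of order $p^n$. Then $R$ is the universal unramified deformation ring of an absolutely irreducible $\bar\rho\colon G_F\to\GL_2(\F_p)$ with $[F:\Q]=O_p(1+n^2)$.
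\end{imptheorem}

The earlier proofs build $G$ one layer at a time, with a base change for each layer. We first enlarge the unit group, as they do (Section \ref{sec:base}), and then obtain all the layers from one further extension of degree $p^2$. This requires a wreath product extension with prescribed inertia and few ramified primes. In Section \ref{sec:emb} we find it by selecting primes from a large grid, an idea taken from Smith \cite{Sm}. The obstructions are Milnor invariants of primes \cite{Mor}, read from a presentation in the style of Koch \cite{Koch}. In Section \ref{sec:few} we cancel them using a lemma of Levine \cite{Lev}. For $p=2$ an extra obstruction appears. We remove it by an arithmetic version of the passage from the Borromean rings to the Whitehead link, suggested by \cite{CST}. Section \ref{sec:def} proves Theorem \ref{thm2}.

\section{Strategy for proving Theorem \ref{thm1}}

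Call a Galois extension $M/E$ \emph{admissible} if its group $Q$ has order prime to $p$, if $\mu_p\subset M$, and if $\sqrt{-1}\in E$ when $p=2$. Let $p^e$ be the number of $p$-power roots of unity in $M$. Let $V\subset M^\times/M^{\times p}$ consist of the classes all of whose valuations are divisible by $p$. Put
\[
\cV=\Gal(M(\sqrt[p]V)/M),\qquad \cV_0=\Gal(M(\sqrt[p]V)/M(\mu_{p^{e+1}})),\qquad Z=\Cl(M)/p.
\]
These are semisimple $\F_p[Q]$-modules, and $Z$ is a quotient of $\cV$.

A \emph{split prime} is a prime $q\nmid p$ of $E$ that splits completely in $M$, together with a prime of $\bar E$ above it. The maximal pro-$p$ quotient of its decomposition group has generators $\tau_q,\Fr_q$ and the single relation $\Fr_q\tau_q\Fr_q^{-1}\tau_q^{-Nq}$. We normalize $\tau_q$ to act on the $p$-power roots of a uniformizer through a fixed generator $\zeta$ of $\Z_p(1)$.

A \emph{$Q$-group} is a pro-$p$ group with an action of $Q$. The free $Q$-group on symbols $x_a$ is the free pro-$p$ group on the \emph{letters} $\sigma x_a$, $\sigma\in Q$. A \emph{lift} to a $Q$-group $P$ is a continuous homomorphism $G_E\to P\rtimes Q$ over $Q$. It is \emph{unramified} at a prime if it kills the inertia subgroups of $G_M$ above that prime.

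The theorem follows from two propositions.

\begin{proposition}\label{prop1}
Let $M/E$ be admissible, where $E$ has a complex place, and let $\Delta\subset Q$ be a subgroup with $Z_\Delta=0$. For every $j\ge0$ there is an extension $E_j/E$ of degree $p^j$ such that the modules attached to $ME_j/E_j$ satisfy:
\begin{itemize}
\item $Z_\Delta=0$ and $\dim Z=O_{M/E}(j+1)$,
\item $\cV_0$ maps onto $Z$ and contains a free $\F_p[Q]$-module of rank $p^j-1$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop2}
Let $M/E$ be admissible. Let $\cF$ be the free $Q$-group on $w_1,\dots,w_m$, and let $P$ be a finite quotient $Q$-group of nilpotency class less than $\binom{s+1}2$. Let $w_{m+1},\dots,w_\ell\in\cF$ be such that any $\ell-s$ of $w_1,\dots,w_\ell$ generate $\cF$ as a $Q$-group. Let $k>64s$ be odd, and put
\[
I=\Z/k\times\{1,\dots,\ell\},\qquad I_0=\{0\}\times\{1,\dots,m\},\qquad w_{(i,b)}=w_b.
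\]
Let $\rho_v$ $(v\in S_1)$ be finitely many elements of $\cF$. Then there are distinct split primes, indexed by $I\sqcup S_1$, and a lift $\varphi$ to $P$, unramified at all other primes, with
\[
\varphi(\tau_a)=w_a,\quad\varphi(\Fr_a)=1\quad(a\in I),\qquad\varphi(\tau_v)=\rho_v\quad(v\in S_1).
\]
For the indices outside $I_0$, the Frobenius elements in $\cV$ can be taken to be any prescribed elements $z_a,z_v\in\cV_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $d,r,c$ for the invariants of $G$. Implied constants depend only on $p$ and $L/E$. Let $\X=\F_{p^2}$. Choose a cyclic extension $E'/E$ of degree $p^2-1$, linearly disjoint from $L$. Then $M=LE'(\mu_p)$ is admissible over $E$. With $\Delta=\Gal(M/L)$ we have $Z_\Delta=\Cl(L)/p=0$, and there is a character $\chi\colon Q\to\X^\times$ with $\chi(\Delta)=\X^\times$.

\emph{The inertia elements.} The group $G\wr\X=G^\X\rtimes\X$ acts on the set $\X\times\Gamma$: a tuple $(g_x)$ acts by $(x,\gamma)\mapsto(x,g_x\gamma)$, and $\X$ acts by translation. Let $\sigma\in Q$, with image $\bar\sigma\in\Phi$, act by $(x,\gamma)\mapsto(\chi(\sigma)x,\bar\sigma\gamma)$. This makes $G\wr\X$ a $Q$-group. Let $W_0\subset G^\X$ consist of the tuples with trivial product in $G^{\rm ab}$, and let $W=W_0\rtimes\X$.

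Let $t$ be translation by $1$, and call the elements $gtg^{-1}$ with $g\in G^\X$ \emph{allowed}. They lie in $W$, have order $p$, and move every point of $\X$. Commutators of tuples whose supports meet in one point show that $[W_0,W_0]=[G,G]^\X$. Modulo this subgroup, $g\mapsto[g,t]$ is a homomorphism, and the $Q$-conjugates of its image generate $W_0$. So the allowed elements fill an affine subspace of the Frattini quotient of $W$, and generate that quotient as a $Q$-module. The quotient has dimension $O(d)$.

Choose a surjection $\cF\to W$ sending $m=O(d)$ free generators to allowed elements. Call an element of $\cF$ allowed if its image is. The allowed elements again fill a generating affine subspace of the Frattini quotient of $\cF$.

Let $P$ be the largest quotient of $\cF$ of class at most $C=p^2(c+1)+1$ and exponent dividing $p^{c+2}$. If $c(G')\le c+1$, then $G'\wr\X$ satisfies these two bounds, because each elementary abelian central factor of $G'$ contributes at most $p^2$ central factors. In particular $P$ maps onto $W$. Take $s=O(\sqrt c)$ with $\binom{s+1}2>C$.

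Choose $\ell'=3(s+pm|Q|)$ further allowed elements, with independent uniform classes in the affine subspace. Each class avoids a given maximal submodule with probability at least $1/2$. Hence the probability that at most $s$ of them avoid it is at most $2^s(3/4)^{\ell'}<p^{-m|Q|}$. There are at most $p^{m|Q|}$ maximal submodules. So we obtain allowed elements $w_1,\dots,w_\ell$ as in Proposition \ref{prop2}, with $\ell=O(d+\sqrt c)$.

\emph{The relators.} Let $\theta$ be the transitive action of $\cD=P\rtimes Q$ on $\X\times\Gamma$. Let $\cD_F\supset\cD_K\supset\cD_H$ be the stabilizers of $\{0\}\times\Gamma$, of $\{0\}\times G$ and of $(0,1)$. Then $\cD_F/\cD_H=\Gamma$ and $\cD_K/\cD_H=G$. Since $\cD_K$ has $O(d)$ generators, the five-term sequence shows that
\[
\bar\cD=\cD_H/\cD_H^p[\cD_H,\cD_K]
\]
has dimension at most $r+O(d)$.

We have $\theta(\cD_H)=W_1\rtimes\theta(\Delta)$, where $W_1=W_0\cap G^{\X\setminus0}$. The group $\Delta$ permutes the factors of $G^{\X\setminus0}$ transitively. Its coinvariant quotient identifies these commuting factors, so it is $G^{\rm ab}$. Thus $W_1=[G^{\X\setminus0},\Delta]$, and $W_1=[W_1,\Delta]$ by coprime action. Therefore $\theta(\cD_H)$ has no nontrivial $p$-quotient, and $P\cap\ker\theta$ maps onto $\bar\cD$. Choose $r+O(d)$ elements $\rho_v\in\cF$ whose images lie in $\ker\theta$ and generate $\bar\cD$.

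\emph{The fields.} Replace $E,L,M$ by their composita with $E_j$, where $j$ is least such that
\[
p^j-2\dim Z>(64s+3)\ell+|S_1|.
\]
By Proposition \ref{prop1} and the inequality $d^2<4r$, we have $p^j=O(d\sqrt c+c+r)=O(r+c)$. Let $k>64s$ be the least odd integer with $k\ell\ge m+\dim Z$. The kernel of $\cV_0\to Z$ contains a free module of rank $p^j-1-\dim Z\ge k\ell+|S_1|$. We can therefore choose the $z_a,z_v$ to form a basis of a free submodule of $\cV_0$, with the images of the $z_a$ spanning $Z$ over $\F_p$.

Apply Proposition \ref{prop2}. The map $\varphi\colon G_E\to\cD$ is onto, since its image contains a $P$-conjugate of every letter. Let $F\subset K\subset H$ correspond to $\cD_F,\cD_K,\cD_H$. Then $[F:E]=p^2$, $K=LF$ and $\Gal(H/F)=\Gamma$.

The extension $H/K$ is unramified. Indeed, under $\theta\varphi$ the inertia groups at $a\in I$ act freely on $\X$, those at $v\in S_1$ are trivial, and all others have order prime to $p$.

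\emph{Maximality.} Suppose $H\ne L_p(K)$. A simple $\Gamma$-quotient $B$ of $\Cl(H)/p$ gives an unramified extension $H'/H$, Galois over $F$, with $B$ central in $G'=\Gal(H'/K)$. Let $\theta'$ be the action of $G_E$ on the $E$-embeddings of $H'$. It lifts $\theta\varphi$, maps $G_M$ into $G'\wr\X$, and is unramified over $M$ outside $I$. Put
\[
\Pi=(\varphi,\theta')(G_M),\qquad Y=\ker(\Pi\to P)\subset B^\X,
\]
and let $\fm$ be the augmentation ideal of $\F_p[\X]$. By the definition of $P$, the surjection $\Pi\to P$ splits. So $Y/\fm Y$ is the kernel of the induced map on Frattini quotients.

Let $\mathcal A$ be the Galois group of the maximal elementary abelian $p$-extension of $M$ unramified outside $I\sqcup S_1$. By Lemma \ref{GM}(1) below and the choice of the $z_a,z_v$, the kernel of $\mathcal A\to Z$ has dimension at most $m|Q|$. This kernel maps onto the Frattini quotient $\bar P$ of $P$, which has dimension $m|Q|$. Hence $\ker(\mathcal A\to\bar P)$ maps isomorphically to $Z$, and is spanned by the $\Fr_a$. It follows that $Y/\fm Y$ is a quotient of $Z$ spanned by the $\theta'(\Fr_a)$.

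As $H'/H$ is unramified, $\theta'(\tau_a)^p=1$. So $\theta'(\Fr_a)$ commutes with $\theta'(\tau_a)$, which acts on $B^\X$ as $t$. Thus $(t-1)Y\subset\fm^2Y$. Conjugating by $G_E$ gives $\fm Y\subset\fm^2Y$, so $\fm Y=0$. Evaluation at $0\in\X$ now embeds $Y$ in $B$, on which $G_K$ acts trivially. Since $G_K$ maps onto $\Delta$, the group $Y$ is a quotient of $Z_\Delta=0$.

Consequently $\theta'$ factors through $\cD$ and induces a surjection $\bar\cD\to B$. But it kills every $\rho_v=\varphi(\tau_v)$, and these generate $\bar\cD$. This contradiction proves $H=L_p(K)$. The degree of $F$ over the original field $E$ is $p^{j+2}=O(r+c)$.
\end{proof}

\section{Tools for the proof}

From now on $M/E$ is admissible. Let $\omega\colon Q\to\Z_p^\times$ be the character lifting the action on $\mu_{p^e}$. Let $\fa\subset\Z_p[Q]$ be the ideal generated by $p^e$ and the elements $\sigma-\omega(\sigma)$. We use $\zeta$ to identify $\mu_{p^j}$ with $p^{-j}\Z/\Z$. Our reference for Galois cohomology is \cite{NSW}.

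\begin{lemma}\label{GM}
\begin{enumerate}
\item Let $\Sigma$ be a finite set of primes of $M$ not above $p$. A character $G_M\to\F_p$, unramified outside $\Sigma$ and with values $n_w$ on the $\tau_w$, exists if and only if $\sum n_w\Fr_w=0$ in $\cV$.
\item Let $\Sigma$ be a finite set of split primes, and let $V_\Sigma\subset V$ consist of the classes that are local $p$-th powers above $\Sigma$. Let $B$ be a finite $\F_p[Q]$-module with $\Hom_Q(V_\Sigma,B)=0$. Given classes in $H^1(E_w,B)$ for the primes $w\notin\Sigma$, almost all unramified, some global class agrees with them on the inertia subgroups of $G_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
By class field theory, the kernel of $\prod_{w\nmid\Sigma}\mathcal O_w^\times/p\to G_M^{\rm ab}/p$ is the image of $V_\Sigma$. Semisimplicity and the equality $H^1(E,B)=\Hom_Q(G_M,B)$ give (2). The same description, with no primes omitted from the product, gives (1), which is the Gras--Munnier criterion \cite{GM}.
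\end{proof}

\begin{lemma}\label{local}
Let $q$ be a split prime with $Nq\equiv1\pmod{p^j}$. Consider a homomorphism from its decomposition group to a pro-$p$ group, and a central extension of that group by $\mu_{p^j}$. If $r,f$ lift the images of $\tau_q,\Fr_q$, then the obstruction to lifting the homomorphism has invariant $(frf^{-1}r^{-Nq})^{\pm1}$, with a sign independent of $q$.
\end{lemma}
\begin{proof}
The invariant and evaluation on the relation are both isomorphisms $H^2(E_q,\mu_{p^j})\to\mu_{p^j}$. By the normalization of $\tau_q$, they agree up to a fixed sign on the cup product of the unramified character with the Kummer class of a uniformizer.
\end{proof}

\begin{lemma}\label{oneprime}
Let $B$ be a finite $G_E$-module, killed by $p^N$ and generated by $x$, and let $B'=\Hom(B,\mu_{p^N})$. Let $M'/E$ be a finite Galois extension splitting $B$ and $\mu_{p^N}$, and let $y\in\Gal(M'/E)$ fix $x$ and $\mu_{p^N}$. Let $\Sigma$ be a finite set containing the places above $p\infty$ and those ramified in $M'$, and let $b_w\in H^1(E_w,B)$ for $w\in\Sigma$. For $q\notin\Sigma$ with Frobenius $y$, define a local class $b_q$ by $\tau_q\mapsto x$, $\Fr_q\mapsto0$. Suppose that, for one such $q$,
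\begin{equation}\label{BM}
\sum_{w\in\Sigma\cup\{q\}}\inv_w(g\cup b_w)=0\qquad\text{for all }g\in H^1(M'/E,B').
\end{equation}
Then, for a suitable $q$ with Frobenius $y$, there is a class in $H^1(E,B)$, unramified outside $\Sigma\cup\{q\}$, which restricts to $b_w$ for $w\in\Sigma$ and sends $\tau_q$ to $x$.
\end{lemma}
\begin{proof}
By Poitou--Tate duality it suffices to arrange \eqref{BM} for all $g$ in the finite group $H^1(G_{E,\Sigma},B')$. The term at $q$ is $\pm g(\Fr_q)(x)$. For $\gamma\in G_{M'}$, consider the functional $g\mapsto g(\gamma)(x)$. If all these functionals kill $g$, then the submodule $g(G_{M'})\subset B'$ annihilates $x$, hence vanishes, and $g\in H^1(M'/E,B')$. So every functional vanishing on $H^1(M'/E,B')$ has this form. By Chebotarev's theorem we may multiply $\Fr_q$ by a $\gamma$ that cancels the sum.
\end{proof}

We write $[g,g']=gg'g^{-1}g'^{-1}$, and $\gamma_h$ for the lower central series. The Magnus expansion $x\mapsto1+X$ embeds a free pro-$p$ group in a ring of noncommutative power series over $\Z_p$. An element $g$ lies in $\gamma_h$ exactly when $g-1$ has no terms of degree less than $h$. Its term $[g]_h$ of degree $h$ then identifies $\gamma_h/\gamma_{h+1}$ with the part $\fL_h$ of the free Lie algebra $\fL$.

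Define a bilinear map $\pi\colon\fL\times\fL\to\fL_1\otimes\fL$ by expanding the first argument in associative monomials and setting
\[
\pi(X_1X_2\cdots X_j,v)=X_1\otimes[X_2,[\dots,[X_j,v]]].
\]
The bracket $\fL_1\otimes\fL\to\fL$ sends $\pi(u,v)$ to $[u,v]$, and
\begin{equation}\label{rec}
\pi([u,u'],v)=\pi(u,[u',v])-\pi(u',[u,v]).
\end{equation}
Let $\cT$ be the span of the elements $\eta(u,v)=\pi(u,v)+\pi(v,u)$. Modulo $\cT$, the map $u\mapsto\pi(u,u)$ is additive and is killed by $2$.

\begin{lemma}[Levine \cite{Lev}]\label{levine}
The kernel of the bracket $\fL_1\otimes\fL\to\fL$ is spanned by $\cT$ and the elements $\pi(u,u)$ with $u$ a Lie monomial.
\end{lemma}
\begin{proof}
Modulo this span, $\pi$ is alternating, and by \eqref{rec} it kills the boundaries of $\bigwedge^3\fL$. Since $H_2(\fL)=0$, it factors through the bracket $\bigwedge^2\fL\to\fL$. Now use $\pi(X,v)=X\otimes v$.
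\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec:base}

We construct $E_j$ inductively. Work over $E_j$, which has at least $p^j$ complex places. Dirichlet's unit theorem, semisimplicity and Kummer duality show that $\cV_0\oplus\mu_p$ contains $\F_p[Q]^{p^j}$. The cokernel of $\cV_0\to Z$ has trivial $Q$-action, so it vanishes when $Z_\Delta=0$. This gives the second assertion.

Let $g_j$ be the least number of generators of the module $Z$, and put $t=\min(p^j,g_j+1)$. Let $\epsilon=\sum\omega(\sigma)^{-1}\sigma$, and let $J$ be the quotient of $\F_p[Q]^t$ by the line spanned by $(\epsilon,\dots,\epsilon)$. This line is isomorphic to $\mu_p$, so $J$ embeds in $\cV$. Choose the embedding so that $J\to Z$ is injective or surjective on each isotypic component. Its cokernel then needs at most $g_j-t+1$ generators.

Choose split primes $q_1,\dots,q_t$ whose Frobenius elements are the images of the standard generators of $J$. By Lemma \ref{GM}(1), the characters $G_M\to\F_p$ unramified outside these primes form a line modulo the unramified ones. A generator takes the value $\omega(\sigma)^{-1}$ on $\tau_{\sigma q_i}$. Since $\sigma$ carries $\tau_{q_i}$ to $\tau_{\sigma q_i}^{\omega(\sigma)}$ modulo $p$-th powers, $Q$ acts trivially on the line. We obtain a cyclic extension $E_{j+1}/E_j$ of degree $p$, ramified exactly at the $q_i$. Denote its group by $C_p$, and put $Z'=\Cl(ME_{j+1})/p$.

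The class field of $Z'_{C_p}$ is elementary abelian over $ME_j$, because its group is a central extension of $C_p$ split by inertia. It is unramified outside the $q_i$. Hence the norm is an isomorphism $Z'_{C_p}\to Z$, and Nakayama's lemma gives $Z'_\Delta=0$.

The primes above the $q_i$ generate a submodule of $Z'$ that is fixed by $C_p$ and has $t$ generators. The quotient has at most $g_j-t+1$ generators over $\F_p[Q\times C_p]$. Thus
\[
g_{j+1}\le t+p(g_j-t+1).
\]
If $g_j\ge p^j$ and $j\ge2$, this gives $g_{j+1}/p^{j+1}\le g_j/p^j-1/4$. So eventually $g_j<p^j$, and from then on $g_{j+1}\le g_j+1$. \qed

\section{Embedding Problem}\label{sec:emb}

Keep the data of Proposition \ref{prop2}. We call the elements of $I$ \emph{slots}, and say that $(i,b)$ lies in \emph{column} $i$. Let $\hat\cF$ be the free $Q$-group on $x_a$ $(a\in I)$. Define $\spe\colon\hat\cF\to\cF$ by $x_a\mapsto w_a$, and let $\iota$ be its section given by the slots in $I_0$. Write $\hat\fL$ and $\fL$ for the Lie algebras of $\hat\cF$ and $\cF$. A polynomial is \emph{multilinear in} $A\subset I$ if each of its monomials consists of one letter from each slot of $A$.

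We use auxiliary indices $S=S_1\sqcup S_2\sqcup S_3$, each with an element $z_v\in\cV_0$ and a word $r_v^0\in\hat\cF$:
\begin{itemize}
\item For $v\in S_1$, the element $z_v$ is given, and $r_v^0=\iota(\rho_v)$.
\item $S_2$ has one index $v$ for each $a\in I\setminus I_0$, with $z_v=-z_a$ and $r_v^0=x_a\iota(w_a)^{-1}$.
\item The $z_v$ with $v\in S_3$ generate $\cV_0$, and $r_v^0=1$.
\end{itemize}
Fix also a split prime $v_0$ with $Nv_0\not\equiv1\pmod{p^{e+1}}$. Put $r^0_{v_0}=1$, and $\rho_v=1$ for $v\notin S_1$. Thus $\spe(r_v^0)=\rho_v$ for all $v$.

\subsection{Moves}
The \emph{shape} of a set of slots is the multiset of its columns. For $1\le h\le\binom{s+1}2$, define $j$ by $\binom j2<h\le\binom{j+1}2$. Choose a multiset $\Theta_h$ of size $h$, supported in $\{4j+1,4j+5,\dots,8j-3\}$, with multiplicities at most $j$, in which $4j+1$ has multiplicity $\binom{j+1}2-h+1$. No $\Theta_h$ contains another. A \emph{move set} is a set of slots with one of the following shapes:
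\begin{itemize}
\item Type I: a translate of $\{0\}\cup\Theta_h$ or of $\{2\}\cup\Theta_h$.
\item Type II: $\{1\}\cup(\Theta_h+16si)\cup(\Theta_h+16si')$, with $1\le i<i'\le3$.
\item Type III: $\Theta_h$ or $\Theta_h+16s$, with $h\ge2$.
\end{itemize}

\begin{lemma}\label{anti}
No set of type I or II properly contains another. None meets both of the column ranges $\{0\}\cup[5,8s)$ and $(16s,24s)$.
\end{lemma}
\begin{proof}
A shape of type I has diameter less than $8s$. Its positive odd differences run from the added column to the columns of $\Theta_h$. They are congruent modulo $4$, and the least is $4j\pm1$. So an inclusion between two such shapes forces the same $j$, the same added column and the same translation, hence the same $h$.

The columns of a shape of type II are odd integers in $[1,56s)$. As $k>64s$, no two of them differ modulo $k$ by an odd number in $(0,8s)$. Also, two of them are at distance more than $8s$ in $\Z/k$. This excludes inclusions between the two types. Inclusions within type II reduce to inclusions among the $\Theta_h$. The last assertion follows from the diameter bound for type I, and type II avoids the first range.
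\end{proof}

For $A$ of type I or II, let $\cM_A$ be the group of families $(\xi_a)_{a\in A}$ with $\xi_a\in\hat\fL$ multilinear in $A\setminus\{a\}$ and
\[
\sum_{a\in A}[X_a,\xi_a]\in\fa\hat\fL .
\]
We set $\xi_a=0$ for $a\notin A$. For $A$ of type III, let $\cM_A$ be the group of families $(\xi_v)_{v\in S}$ of Lie elements multilinear in $A$. When the shape is $\Theta_h+16s$, we require $\xi_v=0$ for $v\notin S_1$.

\subsection{Systems}
Adjoin to $\hat\cF$ free $Q$-generators $\varrho_w$, one for each $w\in I\sqcup S\sqcup\{v_0\}$. Their normal closure, modulo commutators with the whole group, is the free $\Z_p[Q]$-module on the $\varrho_w$. Call an element of the normal closure \emph{unimodular} if all its coordinates in this module lie in $1+\fa$.

A \emph{system} $\by$ consists of words $y_a$ $(a\in I)$ and $r_v,f_v$ $(v\in S\sqcup\{v_0\})$ in $\hat\cF$, together with a unimodular word $\sW$. Its \emph{relators} are
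\[
R_a=[y_a,x_a],\qquad R_v=[f_v,r_v]\quad(v\in S),\qquad R_{v_0}=f_{v_0}r_{v_0}f_{v_0}^{-1}r_{v_0}^{-Nv_0}.
\]
To \emph{delete} the slot $a$ is to forget $y_a$ and to set $x_a$, $\varrho_a$ and their $Q$-conjugates equal to $1$.

\begin{proposition}\label{systems}
There is a nonempty set $\Omega$ of systems such that every $\by\in\Omega$ has the following properties.
\begin{enumerate}
\item Suppose a $Q$-homomorphism from $\hat\cF$ to a finite $Q$-group kills the relators. Then there are distinct split primes indexed by $I\sqcup S$, and a lift to that group, unramified outside them and $v_0$, sending $(\tau_a,\Fr_a)$ and $(\tau_v,\Fr_v)$ to the images of $(x_a,y_a)$ and $(r_v,f_v)$. The primes indexed by $(I\setminus I_0)\sqcup S$ have Frobenius elements $z_a,z_v$ in $\cV$.
\item We have $r_v\equiv r_v^0\pmod{\gamma_2}$ for all $v$, and $f_v\in\gamma_2$ for $v\in S$. Also $\sigma(r_{v_0})=r_{v_0}^{\omega(\sigma)}$ for $\sigma\in Q$.
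\item Substituting $R_w$ for $\varrho_w$ gives $\sW(R)=1$.
\item For each move set $A$ and each $\xi\in\cM_A$, some $\by'\in\Omega$ agrees with $\by$ after the deletion of any one slot of $A$, and satisfies the following. For types I and II, $[y_a'y_a^{-1}]_{|A|-1}=\xi_a$ for all $a$. For type III, $y_a'y_a^{-1}\in\gamma_{|A|}$ for all $a$, and for $v\in S$
\[
\bigl([r_v'r_v^{-1}]_{|A|},\,[f_v'f_v^{-1}]_{|A|}\bigr)=(\xi_v,0)\ \text{ or }\ (0,\xi_v),
\]
according as the shape is $\Theta_h$ or $\Theta_h+16s$.
\end{enumerate}
\end{proposition}

We call the passage from $\by$ to $\by'$ a \emph{move of size} $|A|$. Agreement after deletion implies that every monomial of $y_a'y_a^{-1}-1$ involves all the slots of $A\setminus\{a\}$. The corresponding monomials for $r_v$, $f_v$ and $\sW$ involve all the slots of $A$. The rest of this section proves the proposition.

\subsection{A grid of primes}
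Fix $N\ge1$. We choose an integer $D$ and functions $\xi_A\colon[D]^A\to\cM_A$, where $[D]=\{1,\dots,D\}$, such that
\begin{equation}\label{box}
\Bigl|\,\mathbb E_{\nu\in[D]^I}\,\Lambda(\xi_A(\nu|_A))\prod_{a\in A}g_a(\nu)\Bigr|\le\frac1N .
\end{equation}
This is required for all move sets $A$, all nontrivial characters $\Lambda$ of $\cM_A/p^N$, and all functions $g_a$ that are bounded by $1$ and independent of $\nu_a$.

Such a choice exists. By repeated use of Cauchy--Schwarz (the box inequality, see \cite{Gow}), the $2^{|A|}$-th power of the left side is at most
\[
\mathbb E_{\nu^0,\nu^1\in[D]^A}\,\Lambda\Bigl(\sum_{\epsilon\in\{0,1\}^A}(-1)^{|\epsilon|}\xi_A\bigl((\nu_a^{\epsilon_a})_a\bigr)\Bigr).
\]
This quantity is nonnegative. If the values of $\xi_A$ are independent and Haar distributed, its mean is at most $|A|/D$. There are finitely many pairs $(A,\Lambda)$, so a large $D$ works.

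Let $\cE$ be the free $Q$-group on $x_q$, $q\in I\times[D]$, where $(a,\nu)$ belongs to the slot $a$. Reduce its Magnus algebra modulo $p^N$. Then kill all monomials except those whose letters come from distinct slots forming a proper subset of a set of type I or II. Let $\cU$ be the image of $\cE$. It is a finite version of Milnor's link group \cite{Mil}, and it has two useful properties:
\begin{itemize}
\item If $\xi$ is a multilinear Lie element, then $1+\xi\in\cU$.
\item Killing the letters of one index $q$ is a retraction of $\cU$, whose kernel is abelian and killed by $p^N$.
\end{itemize}

For $\nu\in[D]^A$, write $\xi_A(\nu)$ in the letters of the indices $(a,\nu_a)$. Define elements of $\cU$ as follows, taking products in any fixed order.
\begin{itemize}
\item For $q=(a,\nu_a)$, let $y_q^*$ be the product of the $1+\xi_A(\nu)_a$, over the sets $A\ni a$ of type I or II and the $\nu$ with the given coordinate $\nu_a$.
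\item For $v\in S$, let $r_v^*$ be the value of $r_v^0$ at $x_a=\prod_{\nu}x_{(a,\nu)}$, multiplied by all the $1+\xi_A(\nu)_v$ with $A$ of type III and shape $\Theta_h$.
\item For $v\in S$, let $f_v^*$ be the product of the $1+\xi_A(\nu)_v$ over the other sets $A$ of type III.
\end{itemize}
By Lemma \ref{anti}, $x_q$ commutes with each factor of $y_q^*$. If $f_v^*\ne1$, then $v\in S_1$, and $r_v^*$ commutes with all the letters occurring in $f_v^*$.

\begin{lemma}\label{balance}
Let $\tilde\cU$ be a central extension of $\cU$ by $\mu_{p^N}$, with a compatible action of $G_E$. For commuting $x,y\in\cU$, let $\langle x,y\rangle\in\mu_{p^N}$ be the commutator of their lifts. Then
\[
\prod_q\langle x_q,y_q^*\rangle\prod_{v\in S}\langle r_v^*,f_v^*\rangle=1.
\]
\end{lemma}
\begin{proof}
The map $\langle x,\cdot\rangle$ is a homomorphism on the centralizer of $x$. Since $f_v^*$ lies in the commutator subgroup of the centralizer of $r_v^*$, the factors at $v$ are trivial.

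Now fix $A$ of type I or II and $\nu\in[D]^A$. The corresponding letters generate a subgroup of $\cU$ of class less than $|A|$. Hence commutators of length $|A|$ of their lifts define a $G_E$-equivariant homomorphism $\lambda$ from Lie elements of degree $|A|$ in these letters to $\mu_{p^N}$. By equivariance, $\lambda$ kills all multiples of $\fa$. So the pair $(A,\nu)$ contributes $\lambda(\sum_a[X_a,\xi_A(\nu)_a])=1$.
\end{proof}

Choose $N'>\max(N,e)$ such that $p^{N'-N}$ kills $\cU$. By Chebotarev's theorem, realize the indices $v\in S$ by distinct split primes with Frobenius $z_v$ and $Nv\equiv1\pmod{p^{N'}}$. This is possible because $M(\mu_{p^\infty})/M$ is procyclic, and so meets $M(\sqrt[p]V)$ in $M(\mu_{p^{e+1}})$.

\begin{lemma}\label{grid}
The indices $q$ can be realized by further split primes with $Nq\equiv1\pmod{p^{N'}}$, such that some lift $\psi$ to $\cU$ is unramified outside them and $S$, and satisfies
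\[
\psi(\tau_q)=x_q,\quad\psi(\Fr_q)=y_q^*n_q,\qquad\psi(\tau_v)=r_v^*,\quad\psi(\Fr_v)=f_v^* .
\]
Here $n_q$ lies in the normal closure of the letters of $q$.
\end{lemma}
\begin{proof}
Order the indices $q$. Let $\cU_j$ be generated by the letters of the first $j$ indices, and let $\mathrm{pr}_j\colon\cU\to\cU_j$ be the retraction. We construct lifts $\psi_j$ to $\cU_j$ satisfying the images of these equations under $\mathrm{pr}_j$, for $S$ and the first $j$ indices. Each $n_q$ is defined when $q$ is chosen, and is not changed afterwards. Note that $\psi_j$ maps $G_{M(\mu_{p^\infty})}$ onto $\cU_j$, since inertia supplies a conjugate of every letter.

Let $q$ be the $j$-th index, and write $\cU_j=B\rtimes\cU_{j-1}$. Through $\psi_{j-1}$, the group $B$ is a $G_E$-module generated by $x_q$, and lifts of $\psi_{j-1}$ correspond to cocycles with values in $B$. Let $M'$ be obtained by adjoining $\mu_{p^{N'}}$ to the field cut out by $\psi_{j-1}$. Its group over $E$ is $\cU_{j-1}\rtimes\Gal(M(\mu_{p^{N'}})/E)$.

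We apply Lemma \ref{oneprime} with $x=x_q$ and $y=\mathrm{pr}_j(y_q^*)\in\cU_{j-1}$. At the primes already chosen, the required commuting pairs define the classes $b_w$. At the places above $p\infty$ or ramified in $M$, take $b_w=0$.

To check \eqref{BM}, let $g$ be a cocycle of $\Gal(M'/E)$ with values in $B'$. It defines an extension of modules $\tilde B=\mu_{p^N}\times B$, with action
\[
\gamma(z,b)=(\gamma z\cdot g(\gamma)(\gamma b),\gamma b).
\]
Then $\tilde B\rtimes\cU_{j-1}$ is an equivariant central extension of $\cU_j$, split over $\cU_{j-1}$. Up to a fixed sign, $g\cup b_w$ is the obstruction to lifting the local homomorphism to this extension. By Lemma \ref{local} and the choice of $N'$, the sum \eqref{BM} is, up to sign, the product of the pairings of the prescribed commuting pairs. The factors $\langle x_{q'},n_{q'}\rangle$ from earlier indices are trivial, since both entries lie in $\cU_{j-1}$. The remaining product is trivial by Lemma \ref{balance}, applied to the pullback along $\mathrm{pr}_j$.

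We obtain $q$ and $\psi_j$. At each earlier prime, $\psi_j$ is $B$-conjugate to the required homomorphism. Moving the chosen prime of $\bar E$ by an element of $G_{M(\mu_{p^\infty})}$ makes them equal.
\end{proof}

Let $q$ belong to a slot $a\notin I_0$, and let $v\in S_2$ correspond to $a$. The coefficient of $X_q$ in $\psi|_{G_M}$, taken modulo $p$, is a character. It ramifies only at the chosen primes of $M$ above $q$ and $v$, and has value $1$ on $\tau_q$ and $\tau_v$. By Lemma \ref{GM}(1), the Frobenius of $q$ in $\cV$ is $-z_v=z_a$.

\subsection{A presentation}
Call $r$ an \emph{eigenvector} if $\sigma(r)=r^{\omega(\sigma)}$ for all $\sigma\in Q$. Eigenvectors lift along surjections of $Q$-groups, by Schur--Zassenhaus and because $\Z_p\rtimes_\omega Q$ has $p$-cohomological dimension $1$.

Consider pairs consisting of a closed normal $Q$-subgroup $\cR\subset\ker(\cE\to\cU)$ and a lift $\Psi$ of $\psi$ to $\cE/\cR$, such that
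\begin{itemize}
\item $\Psi$ is unramified outside the grid, $S$ and $v_0$,
\item $\Psi(\tau_q)=x_q$ for all $q$ in the grid, and $\Psi(\tau_{v_0})$ is an eigenvector.
\end{itemize}
By Zorn's lemma, choose a pair that cannot be lifted to a smaller $\cR$. For each of the listed primes $w$, choose representatives $r_w,f_w\in\cE$ of $\Psi(\tau_w),\Psi(\Fr_w)$, with $r_q=x_q$ and with $r_{v_0}$ an eigenvector. Put $R_w=f_wr_wf_w^{-1}r_w^{-Nw}\in\cR$.

\begin{lemma}\label{pres}
The $R_w$ generate $\cR$ as a closed normal $Q$-subgroup. Moreover $\sW(R)=1$ for some unimodular word $\sW$ in the $x_q$ and symbols $\varrho_w$.
\end{lemma}
\begin{proof}
Suppose they do not generate. Then they lie in a normal $Q$-subgroup $\cR'\subset\cR$ of $\cE$ such that $B=\cR/\cR'$ is a simple $\F_p[Q]$-module, central in $\cE/\cR'$.

The problem of lifting $\Psi$ to $\cE/\cR'$ is solved at the listed primes by $(r_w,f_w)$. At every other prime it has an unramified solution, since there $\Psi$ factors through an extension of $\hat\Z$ by a group of order prime to $p$. The infinite places give no obstruction. The group $H^2(E,B)$ injects into $H^2(M,B)$, which satisfies the Hasse principle because $\mu_p\subset M$. So there is a global solution.

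We have $V_S\cong\mu_p$ and $V_{S\cup\{v_0\}}=0$. Apply Lemma \ref{GM}(2), with $\Sigma=S$ if $B\not\cong\mu_p$ and $\Sigma=S\cup\{v_0\}$ otherwise. It lets us twist the global solution so that it agrees with the local ones on inertia outside $\Sigma$. In the second case the image of $\tau_{v_0}$ is $r_{v_0}$ times a central eigenvector, so it is still an eigenvector. This contradicts the choice of $\cR$.

Finally, let $\lambda\colon\cR/[\cR,\cE]\to\mu_{p^e}$ be continuous and $Q$-equivariant. Pushing out along $\lambda$ and pulling back along $\Psi$ gives a class in $H^2(E,\mu_{p^e})$. Its invariants sum to zero, so $\prod_w\lambda(R_w)=1$ by Lemma \ref{local}. Hence $\sum_wR_w\in\fa\cdot(\cR/[\cR,\cE])$. Since the $R_w$ generate $\cR$, writing out this relation gives $\sW$.
\end{proof}

\subsection{Proof of Proposition \ref{systems}}
A point $\nu\in[D]^I$ selects one prime $(a,\nu_a)$ in each slot. Set $x_q=\varrho_q=1$ for the other grid primes, rename the selected symbols by their slots, and put $y_a=f_{(a,\nu_a)}$. This gives a system. Its deletion at $a$ does not depend on $\nu_a$.

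Let $\mathbb P_N$ be the joint law of this system and of the $\xi_A(\nu|_A)$, for uniform $\nu$. These measures live on a compact metrizable space independent of $N$. Let $\mathbb P$ be a weak limit of a subsequence as $N\to\infty$, and let $\Omega$ be the set of systems occurring in its support.

Each $\by\in\Omega$ is a limit of selected systems with $N\to\infty$. Along this sequence $Nw\to1$ in $\Z_p$ for $w\ne v_0$, and the relators of unselected primes are trivial. So Lemma \ref{pres} gives (1) and (3). Property (2) follows from the formulas for $\psi$ and the choice of $r_{v_0}$.

By \eqref{box} and the Stone--Weierstrass theorem, under $\mathbb P$ the coordinate $\xi_A$ is Haar distributed and independent of the tuple of deletions at the slots of $A$. The support of a product measure is the product of the supports, and by compactness the support of an image measure is the image of the support. Therefore, within the support of $\mathbb P$, we can change $\xi_A$ arbitrarily while fixing all these deletions.

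It remains to identify $\xi_A$. The coefficients of monomials surviving in $\cU$ are given modulo $p^N$ by Lemma \ref{grid}. Let $a\in A$. The factor $n_q$ contributes nothing to the part of $y_a$ multilinear in $A\setminus\{a\}$. By Lemma \ref{anti}, this part is $(\xi_A)_a$ if $A$ has type I or II. It is zero if $A$ has type III, since $A$ is then properly contained in a set of type I.

For type III, the parts of $(r_v,f_v)$ multilinear in $A$ are $((\xi_A)_v,0)$ or $(0,(\xi_A)_v)$. Indeed, no $\Theta_h$ contains another, and $r_v^0$ involves at most one slot of $A$. These congruences modulo $p^N$ become equalities in the limit, which proves (4). \qed

\section{Proof of Proposition \ref{prop2}}\label{sec:few}

Call $\by\in\Omega$ \emph{$h$-good} if $\spe(y_a)\in\gamma_h$ for all $a$ and, modulo $\gamma_{h+1}$,
\[
\spe(r_v)\equiv\rho_v\quad(v\in S\sqcup\{v_0\}),\qquad\spe(f_v)\equiv1\quad(v\in S_1).
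\]
Then $\spe(R_w)\in\gamma_{h+1}$ for all $w$, and $\spe(R_v)\in\gamma_{h+2}$ for $v\in S$. Every system in $\Omega$ is $1$-good. By Proposition \ref{systems}(1), it suffices to find one that is $\binom{s+1}2$-good. We pass from $h$ to $h+1$, where $h<\binom{s+1}2$.

We repeatedly use the following \emph{spanning property}. Fix a sequence of $h$ columns in which none occurs more than $s$ times. Then $\fL_1^{\otimes h}$ is spanned by the images of tensors of letters from distinct slots in these columns. Indeed, given a nonzero multilinear form modulo $p$, we can choose the letters one at a time so that the form stays nonzero, because the unused slots of a column always generate $\fL_1$.

\begin{lemma}\label{repair}
If $\by$ is $h$-good and all $\spe(y_a)$ lie in $\gamma_{h+1}$, then moves of type III and size $h+1$ make it $(h+1)$-good.
\end{lemma}
\begin{proof}
By the spanning property, these moves correct $r_v$ $(v\in S)$ and $f_v$ $(v\in S_1)$ in degree $h+1$, and they preserve the hypotheses. Afterwards, all specialized relators except possibly that of $v_0$ lie in $\gamma_{h+2}$. So $\sW(R)=1$ gives
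\[
\alpha(1-Nv_0)[\spe r_{v_0}]_{h+1}=0\qquad\text{for some }\alpha\in1+\fa.
\]
On an eigenvector, $\alpha$ acts as a unit of $\Z_p$. As $\fL_{h+1}$ is torsion-free, $\spe(r_{v_0})\in\gamma_{h+2}$.
\end{proof}

The \emph{defect} of an $h$-good system is the class of $\sum_a\spe(X_a)\otimes[\spe y_a]_h$ modulo $\cT+\fa(\fL_1\otimes\fL)$.

\begin{lemma}\label{primary}
If the defect is zero, then moves of type I and size $h+1$ produce an $h$-good system with all $\spe(y_a)\in\gamma_{h+1}$.
\end{lemma}
\begin{proof}
These moves preserve $h$-goodness and add $(\spe\xi_a)_a$ to $([\spe y_a]_h)_a\in\fL_h^I$. The families so obtained generate a submodule, which contains $p^e\fL_h^I$ by the spanning property. We may therefore work in
\[
\fL_h^I/p^e=(\hat\fL_1\otimes\fL_h)/\fa,\qquad (u_a)_a\leftrightarrow\textstyle\sum_a X_a\otimes u_a.
\]
Under the same identification, every element of $\hat\fL_1\otimes\hat\fL_h$ that is multilinear in a set $A$ of type I and has zero bracket is represented by an element of $\cM_A$.

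Let $v$ be multilinear in a set of shape $\Theta_h+i$. Let $u\in\hat\fL_1$ be supported in columns $i$ and $i+2$, with $\spe(u)=0$. Then $\eta(u,v)=u\otimes v+\pi(v,u)$ gives a sum of moves whose effect is $u\otimes\spe(v)$. Since $k$ is odd and each column generates $\fL_1$, such $u$ span the kernel of $\spe$ on $\hat\fL_1$. So we obtain the whole kernel of $\hat\fL_1\otimes\fL_h\to\fL_1\otimes\fL_h$. Finally, by the spanning property, the multilinear elements $\eta(u,v)$ map onto a spanning set of $\cT\cap(\fL_1\otimes\fL_h)$.
\end{proof}

For an $h$-good system, the identity $\sW(R)=1$ in degree $h+1$ gives
\[
\sum_a\bigl[\spe X_a,[\spe y_a]_h\bigr]\in\fa\fL_{h+1},
\]
since $p^e\mid Nv_0-1$. The bracket is surjective, so Lemma \ref{levine} shows that the defect vanishes if $p$ is odd or $h$ is even. In these cases Lemmas \ref{primary} and \ref{repair} complete the step.

Assume from now on that $p=2$, so that $\omega=1$, and that $h=2n-1$. The defect is then $\pi(\mathsf k,\mathsf k)$ for some $\mathsf k\in\fL_n$.

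If $n=1$, it can be cancelled by multiplying some of the $y_a$ on the right by $x_a$. We make this change in every system of $\Omega$. It alters only the choice of the lifts $\Fr_a$, and preserves Proposition \ref{systems}. For $n\ge2$, the next lemma finishes the proof.

\begin{lemma}\label{secondary}
Let $p=2$ and $h=2n-1\ge3$. If $\by\in\Omega$ is $h$-good and $\mathsf k\in\fL_n$, then some $h$-good $\by'\in\Omega$ has defect differing from that of $\by$ by $\pi(\mathsf k,\mathsf k)$.
\end{lemma}
\begin{proof}
\emph{An identity in three letters.} In the free pro-$2$ group on $x,u,v$, put
\[
Y_x=[v,x^{-1}ux],\qquad Y_u=[x,v],\qquad Y_v=[x^{-1},u].
\]
The product $[x,Y_x][u,Y_u][v,Y_v]$ becomes trivial when any one letter is killed. The part of its expansion linear in both $U$ and $V$ is
\[
\bigl([xVx^{-1},U]-[V,x^{-1}Ux]\bigr)+[U,xVx^{-1}-V]+[V,x^{-1}Ux-U]=0.
\]
So the product lies in $\gamma_4$, and its term of degree $4$ is linear in $X$. This term has the form $[U,l]+[V,l']$. Correcting $Y_u,Y_v$ by products of commutators with leading terms $-l,-l'$, we obtain
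\begin{equation}\label{borr}
[x,Y_x][u,Y_u][v,Y_v]\in\gamma_5,
\end{equation}
and each factor still becomes trivial when any letter is killed.

Now set $v=u$. Then $Y_x$ and $Y_uY_v$ lie in $\gamma_3$, and
\begin{equation}\label{white}
[Y_x]_3=-[U,[X,U]],\qquad[Y_uY_v]_3=[X,[X,U]].
\end{equation}
For the second formula, the part linear in $U$ comes from $xUx^{-1}+x^{-1}Ux-2U$. The only other possible term is a multiple of $[U,[U,X]]$, which \eqref{borr} forces to vanish.

\emph{Three moves.} Choose a letter $x$ in column $1$, and an iterated commutator of letters that is multilinear in a set of shape $\Theta_{n-1}$. Let $u_1,u_2,u_3$ be the translates of this commutator by $16s$, $32s$ and $48s$. They have the same image $u\in\cF$. Put $\mathsf t=[\spe x]_1$ and $\mathsf j=[u]_{n-1}$. By additivity and the spanning property, it suffices to treat $\mathsf k=[\mathsf t,\mathsf j]$.

Let $\cB\subset\hat\cF/\gamma_{h+2}$ consist of the elements whose nonconstant monomials all involve at least $h$ slots. It is an abelian normal $Q$-subgroup, centralized by $\gamma_2$, and we write it additively.

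Substitute $(x,u_i,u_{i+1})$ in \eqref{borr}, for $i\in\Z/3$. The left side becomes trivial modulo $\gamma_{h+2}$. The element $Y_u$ now lies in $\gamma_n$, so its normal closure is abelian modulo $\gamma_{2n+1}=\gamma_{h+2}$. Write $u_i-1=\sum_b(b-1)\partial_bu_i$ in the group ring, where $b$ runs over the letters of $u_i$. Then
\[
[u_i,Y_u]=\sum_b[b,(\partial_bu_i)Y_u],
\]
with the group ring acting by conjugation. The same holds for $[u_{i+1},Y_v]$. So \eqref{borr} becomes an identity $\sum_b[b,e_b^{(i)}]=0$ in $\cB$, where $e_b^{(i)}\in\gamma_{h-1}$ and $b$ runs over one letter from each slot of a set $A_i$ of type II. Each $e_b^{(i)}$ becomes trivial when another slot of $A_i$ is deleted.

For $b=\sigma x_a$, put $e_a^{(i)}=\sigma^{-1}(e_b^{(i)})$. The leading terms $[e_a^{(i)}]_{h-1}$ form an element of $\cM_{A_i}$. Let $e_a=\prod_ie_a^{(i)}$, with undefined factors taken to be $1$. Then
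\begin{equation}\label{model}
\sum_a[x_a,e_a]\in\fa\cB .
\end{equation}
Each $u_i$ plays the role of $u$ once and the role of $v$ once. Hence \eqref{white} shows that $\spe(e_a)\in\gamma_h$ for every $a$. By \eqref{white} and \eqref{rec}, modulo $\fa$ we have
\begin{equation}\label{effect}
\sum_a\spe(X_a)\otimes[\spe e_a]_h\equiv3\pi(\mathsf j,[\mathsf t,\mathsf k])-3\,\mathsf t\otimes[\mathsf j,\mathsf k]=-3\pi(\mathsf k,\mathsf k).
\end{equation}

Apply these three moves to $\by$. The result is $(h-1)$-good and has all $\spe(y_a)\in\gamma_h$. Lemma \ref{repair} turns it into an $h$-good system $\by'$. All the moves used have size $h$. Put $g_a=y_a'y_a^{-1}$. Then $g_a\equiv e_a\pmod{\gamma_h}$, and we set $\varepsilon_a=[g_ae_a^{-1}]_h$. Every monomial of $X_a\otimes\varepsilon_a$ involves at least $h$ slots. By \eqref{effect}, it remains to prove that
\begin{equation}\label{goal}
\spe\Bigl(\sum_aX_a\otimes\varepsilon_a\Bigr)\in\cT+\fa(\fL_1\otimes\fL).
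\end{equation}

\emph{Comparing the two identities.} Call an element of $\hat\fL_1\otimes\hat\fL_h$ \emph{null} if $\spe$ kills it and all its monomials involve at least $h$ slots. Let $\cB_0\subset\cB$ be generated by $\fa\cB$ and the brackets of null elements. Let $\mathfrak i$ be the ideal of $\Z_2[[\hat\cF\rtimes Q]]$ generated by the augmentation ideal of $\hat\cF$. Note that
\begin{equation}\label{ii}
\mathfrak i\delta\subset\cB_0\qquad\text{whenever }\delta\in\cB\text{ and }\spe[\delta]_h=0.
\end{equation}
All relators of both systems lie in $\gamma_2$, and $\spe$ kills their terms of degree $2$. Put $\delta_w=R_w'R_w^{-1}\in\cB$. We make four observations.

(a) $\sW(R')\sW(R)^{-1}\equiv\sum_w\delta_w\pmod{\cB_0}$. Indeed, the left side is $\sum\alpha_w\delta_w$, where the Fox derivatives $\alpha_w$ lie in $1+\fa+\mathfrak i$ because $\sW$ is unimodular. Both systems are $h$-good, so \eqref{ii} applies to $\delta_w$.

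(b) $\sW'(R')\sW(R')^{-1}\in\cB_0$. Each nonconstant monomial of $\sW'\sW^{-1}$ involves at least $h$ slots and at least one symbol $\varrho$. After substitution, only those of length $h$ with exactly one $\varrho$ survive. They form a Lie element, which becomes a combination of iterated brackets of letters with some $\sigma[R_a']_2$. These are brackets of null elements.

(c) $\delta_v\in\cB_0$ for $v\in S\sqcup\{v_0\}$. Here $\delta_v$ is the sum of an element of $(\fa+\mathfrak i)(r_v'r_v^{-1})$, to which \eqref{ii} applies, and of the bracket of $-[r_v]_1\otimes[f_v'f_v^{-1}]_h$. This tensor is null: $\spe$ kills its second factor if $v\in S_1$, and its first factor otherwise.

(d) $\delta_a\equiv-[x_a,g_a]\pmod{\cB_0}$. Indeed $\delta_a=[g_a,R_a]+[g_a,x_a]$, and the first summand is the bracket of the null element $\pi([g_a]_{h-1},[R_a]_2)$.

Since $\sW(R)=\sW'(R')=1$, these observations give $\sum_a[x_a,g_a]\in\cB_0$. Subtracting \eqref{model}, we find a null element $\mathsf n$ such that the bracket of $\sum X_a\otimes\varepsilon_a-\mathsf n$ lies in $\fa\cB\cap\cB_1$, where $\cB_1=\cB\cap\gamma_{h+1}$. The quotient $\cB/\cB_1$ is torsion-free and $|Q|$ is odd. So $\cB_1$ is a direct summand as a $Q$-module, and the intersection is $\fa\cB_1$.

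Modulo $\fa$, the tensor $\sum X_a\otimes\varepsilon_a-\mathsf n$ therefore lies in the kernel of the bracket. Its monomials involve at least $h>n$ slots, whereas $\pi(u,u)$ involves at most $n$ slots when $u$ is a Lie monomial of degree $n$. By Lemma \ref{levine} for $\hat\fL$, the tensor is congruent modulo $\fa$ to a combination of elements $\eta$. Applying $\spe$ proves \eqref{goal}.
\end{proof}

This completes the proof of Proposition \ref{prop2}, and with it the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{sec:def}

Let $E=\Q(\sqrt{-283})$. By Yamamura's unconditional tables \cite{Yam}, its maximal unramified extension $L$ has group $\Phi=\SL_2(\F_3)$. In particular $L$ has class number $1$, so Theorem \ref{thm1} applies for every $p\ge5$. View $\Phi$ as the group of Hurwitz units inside $\SL_2(\Z_p)$. Then both $\F_p^2$ and $\mathfrak{sl}_2(\F_p)$ are absolutely irreducible $\Phi$-modules.

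Write $R=\Z_p\oplus J$, where $J$ is the finite kernel. Let $\fm$ be the maximal ideal, and put $J_i=\fm^{i-1}J$. Let $G_i\subset\SL_2(R)$ be the congruence subgroup of level $J_i$, and let $G_R=G_1$. This group has order $p^{3n}$, and
\[
G_i/G_{i+1}=\mathfrak{sl}_2(\F_p)\otimes J_i/J_{i+1}.
\]
We have $J_{i+1}=JJ_i+pJ_i$, and $\mathfrak{sl}_2(\F_p)$ is perfect. So commutators and $p$-th powers generate $G_{i+1}$ modulo $G_{i+2}$. Hence $G_2$ is the Frattini subgroup of $G_R$.

Theorem \ref{thm1} gives $H/K/F$ with $\Gal(H/F)=\Gamma=G_R\rtimes\Phi\subset\SL_2(R)$ and $[F:\Q]=O_p(1+n^2)$. (If $n=0$, take $F=E$.) Let $\bar\rho$ be the reduction of this representation. It cuts out $K$. Since $H=L_p(K)$, its unramified deformations are exactly its deformations as a representation of $\Gamma$. Let $R^u$ be their universal ring.

We show that the natural map $R^u\to R$ is an isomorphism, by adapting the Frattini argument of \cite[Section 7]{Io} to determinant one. The tangent space of $R^u$ is
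\[
\Hom_\Phi(G_1/G_2,\mathfrak{gl}_2(\F_p))=\Hom(J_1/J_2,\F_p),
\]
and the tangent space of $R$ maps isomorphically to it. So $R^u\to R$ is onto, with kernel contained in $(p,\fm_{R^u}^2)$.

Suppose this kernel is nonzero. Then some quotient $R'=\Z_p\oplus J'$ of $R^u$ maps onto $R$ with a kernel of order $p$, contained in $\fm_{R'}J'$. The inclusion $\Gamma\subset\GL_2(R)$ lifts to $\GL_2(R')$. The Frattini quotient of $G_R$ has no $\Phi$-coinvariants, so $G_R=[G_R,\Phi]$, and the lift has determinant one on $G_R$. It therefore splits the surjection $G_{R'}\to G_R$. But the kernel of this surjection is nontrivial and lies in the Frattini subgroup of $G_{R'}$, so no splitting exists. Thus $R^u=R$. \qed

\end{document}
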